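# Planck-Compliant Benchmark Surfaces for MSSM Higgs Bosons with $M_h\simeq125$ GeV

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct $(M_A,\tan\beta)$ planes of the minimal supersymmetric Standard Model (MSSM) that combine a Higgs mass near 125 GeV, the dark matter density measured by Planck, and scattering cross sections below the LZ limits. Four of them inherit their Higgs sectors from the $M_h^{125}$ scenario used at the LHC and its three negative-$\mu$ variants. The dark matter is a 250 GeV bino that coannihilates with a right-handed selectron, and neither mass is adjusted across the plane. We show analytically, at leading order, that the relic density varies by less than 2% over the allowed region with $M_A\ge700$ GeV. We derive the effects on heavy Higgs searches and the direct-detection rates. On a fifth surface the selectron mass varies, and the Planck value is attained at every point, including the rapid-annihilation funnel. The annihilation amplitudes are given in an Appendix.

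## 1 Introduction

LHC searches for the heavy MSSM Higgs bosons are interpreted in benchmark $(M_A,\tan\beta)$ planes. The standard choice is the $M_h^{125}$ scenario [1], which has variants for negative $\mu$ [2] and low $\tan\beta$ [3] and is used in the latest ATLAS $\tau^+\tau^-$ analysis [4]. These scenarios do not impose dark matter constraints.

Planes compatible with cosmology were introduced by Ellis, Hahn, Heinemeyer, Olive and Weiglein [5], in a model with non-universal Higgs masses. By readjusting $m_{1/2}$ or $\mu$ from point to point, they kept the relic density in the range $0.0882<\Omega h^2<0.1204$, apart from an underabundant funnel on two of their four surfaces. Those surfaces have been overtaken by the data. Their Higgs-mass contours run from 113 to 120 GeV, and on two of them the spin-independent cross section exceeds $10^{-44}\,{\rm cm}^2$ everywhere, three orders of magnitude above the LZ limit [6]. The density is now measured to be $\Omega h^2=0.1200\pm0.0012$ [7].

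The two mechanisms that we use are known. One is bino–slepton coannihilation [8,9]. The other is the suppression of scattering when $M_1$ and $\mu$ have opposite signs [10], including the heavy-Higgs interference analysed by Huang and Wagner [11]. Regions with the observed density and accessible heavy Higgs bosons were identified in [12]. The closest recent study is that of Hamaguchi, Niki and To [13]. They confronted slepton coannihilation with LHC and LZ data, and found numerically that the required slepton mass depends only weakly on $\mu$ and $\tan\beta$. In their scans the squarks and heavy Higgs bosons are decoupled, and the slepton mass is refitted at each point. We know of no Higgs benchmark plane designed to satisfy the Higgs-mass, Planck and LZ constraints together.

Here we provide such planes. On four of them a single pair of masses serves for the whole region of interest, and we bound the remaining variation of the density channel by channel. The price, compared with [5], is that we give up universality at the unification scale and specify weak-scale parameters, as in [1–3].

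After defining the surfaces we derive the relic density, and then consider precision observables, the LHC and direct detection. All numbers follow from the formulae shown or from the cited literature. No spectrum or relic-density code has been used.

## 2 Specification of the Benchmark Surfaces

The surfaces **S1**–**S4** retain the parameters that control the Higgs sector in [1,2]:

$$M_{Q_3,U_3,D_3}=1.5~{\rm TeV},\quad M_{L_3,E_3}=2~{\rm TeV},\quad M_3=2.5~{\rm TeV},\quad X_t=2.8~{\rm TeV},\quad A_b=A_\tau=A_t .\tag{1}$$

To respect sparticle searches in the presence of a light bino, we raise $M_2$ from 1 to 1.5 TeV and the first- and second-generation squark masses from 2 to 6 TeV. The sleptons other than $\tilde e\equiv\tilde e_R$ stay at 2 TeV. We assume real parameters, conserved $R$ parity, no slepton flavour mixing and a standard thermal history.

The remaining inputs are the signed mass $m_\chi$ of the lightest neutralino $\chi$ and the selectron mass $\tilde m$:

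$$m_\chi=-m\,{\rm sign}(\mu),\qquad m=250~{\rm GeV},\qquad \tilde m=m+\Delta m .\tag{2}$$

| Surface | $\mu$ [TeV] | Parent scenario | $\Delta m$ |
|---|---|---|---|
| **S1** | $+1$ | $M_h^{125}$ [1] | fixed, $\simeq5.5$ GeV |
| **S2**, **S3**, **S4** | $-1,\,-2,\,-3$ | negative-$\mu$ variants [2] | fixed, $\simeq5.5$ GeV |
| **S5** | $+15$ | none | varies |

*Table 1: The five surfaces. On **S5** all sparticles other than $\chi$ and $\tilde e$ weigh at least 10 TeV.*

It is essential to fix the physical masses. At fixed soft parameters $\Delta m$ would drift by several hundred MeV across the plane, and 60 MeV already changes the density by 1%. Eliminating the higgsino components from the tree-level neutralino eigenvalue equation leaves

$$(M_1-m_\chi-s_W^2\Pi)(M_2-m_\chi-c_W^2\Pi)=s_W^2c_W^2\Pi^2,\qquad \Pi\equiv M_Z^2\,\frac{m_\chi+\mu\sin2\beta}{\mu^2-m^2}.$$

The soft parameters therefore follow in closed form:

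$$M_1=m_\chi+\frac{s_W^2\,\Pi\,(M_2-m_\chi)}{M_2-m_\chi-c_W^2\Pi},\qquad M_{E_1}^2=\tilde m^2+M_Z^2s_W^2\cos2\beta .\tag{3}$$

Let $K_fm_f/v$ be the coupling of $A$ to the fermion $f$, so that $K_t=\cot\beta$, $K_\tau=\tan\beta$ and $K_b\simeq\tan\beta/(1+\Delta_b)$. For the parameters (1), the gluino and higgsino loops give $\Delta_b\approx0.01\tan\beta\,(\mu/{\rm TeV})$. We study **S1**–**S4** on the domain

$$\mathcal D:\quad M_A\ge700~{\rm GeV},\quad 6\le\tan\beta\le60,\quad K_{b,\tau}\le40\left(\frac{M_A}{\rm TeV}\right)^2,\quad 0<|\mu|K_b\le150~{\rm TeV}.\tag{4}$$

For $M_A\ge700$ GeV and $\tan\beta\le60$, these conditions remove essentially only points that are already excluded. The parent scenarios give $M_h<122$ GeV for $\tan\beta\lesssim6$, and also for $\tan\beta\gtrsim28\,(19)$ when $\mu=-2\,(-3)$ TeV [2]. In the $M_h^{125}$ scenario, ATLAS excludes $\tan\beta>8,\,19,\,50$ at $M_A=1,\,1.5,\,2$ TeV [4].

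We use two properties of the spectra on $\mathcal D$.

* The third-generation squarks are heavier than 1.3 TeV, and the staus are heavier than 1.9 TeV. In each case the off-diagonal mass term obeys $|m^2_{LR}|\le m_1m_2/4$, where $m_{1,2}$ are the two masses. The extreme case is the stops, with masses 1.34 and 1.66 TeV and $|m^2_{LR}|=0.22\,m_1m_2$.
* The Higgs sector is near decoupling, with $M_H\simeq M_A$. For $\eta\equiv\cos(\beta-\alpha)$ the leading terms give $|\eta|\simeq(M_h^2+M_Z^2)/(M_A^2\tan\beta)\lesssim0.008$. We allow $|\eta|\le0.015$ to accommodate the $\mu$-dependent loop terms.

Our numerical inputs are $g'^2=0.128$, $v=246.2$ GeV, $M_h=125$ GeV and $m_{t,b,\tau}=172.5,\,2.5,\,1.78$ GeV. The Higgs and $Z$ couplings of $\chi$ are all proportional to

$$\kappa\equiv\frac{g'^2}{2(\mu^2-m^2)}\le6.83\times10^{-8}\,{\rm GeV}^{-2},\qquad \kappa|\mu|\le6.83\times10^{-5}\,{\rm GeV}^{-1}.\tag{5}$$

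## 3 The Relic Density

We use tree-level cross sections and the standard freeze-out approximation [8]. By leading order we mean that we drop relative corrections in $T/m$, $\Delta m/m$, $M_{W,Z,h}^2/m^2$ and $m^2/M^2$, where $M$ is a heavy sparticle mass. Below, $\sigma_{ij}$ denotes a thermally averaged cross section times relative velocity.

### 3.1 The mass splitting

The width for $\tilde e\to e\chi$ is about 2 MeV, so the two species are in chemical equilibrium at freeze-out. With $x=m/T$ and $w=e^{-x\Delta m/m}$,

$$\sigma_{\rm eff}=\frac{\sigma_{\chi\chi}+2w\,\sigma_{\chi\tilde e}+\frac12w^2(\sigma_{\tilde e\tilde e}+\sigma_{\tilde e\tilde e^*})}{(1+w)^2}.\tag{6}$$

Define $\sigma_0=g'^4/(16\pi m^2)=5.2\times10^{-9}\,{\rm GeV}^{-2}$ and $u=x_f/x$. With $x_f\simeq24$ and $g_*\simeq86$,

$$\Omega h^2=\frac{1.07\times10^9\,{\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_0\,I}=\frac{0.0435}{I},\qquad I\equiv\int_0^1du\,\frac{\sigma_{\rm eff}}{\sigma_0}.\tag{7}$$

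The Planck value corresponds to $I=0.363$. The dominant cross sections, derived in Appendix A.1, are

$$\sigma_{\tilde e\tilde e}=4\sigma_0,\qquad \sigma_{\tilde e\tilde e^*}=\left(2+\tfrac14\right)\sigma_0,\qquad \sigma_{\chi\tilde e}=\tfrac12\sigma_0,\qquad \sigma_{\chi\chi}=\sigma_0/x .\tag{8}$$

Only the term $\sigma_0/4$, shown here for large $\tan\beta$, involves the Higgs sector. Writing $z=x_f\Delta m/m$, we obtain

$$I(z)=\int_0^1du\,\frac{u/x_f+w+\frac{25}{8}w^2}{(1+w)^2},\qquad w=e^{-z/u}.\tag{9}$$

Here $I(0)=1.04$, and Simpson's rule with eight intervals gives $I=0.448,\ 0.380,\ 0.325,\ 0.280$ for $z=0.4,\ 0.5,\ 0.6,\ 0.7$. The observed density thus requires

$$z\simeq0.53,\qquad \Delta m\simeq5.5~{\rm GeV}.\tag{10}$$

As a check, setting $\Delta m=0$ gives a maximum dark matter mass of about 420 GeV. The numerical endpoints in [13] lie between 340 and 430 GeV, depending on which sleptons are light.

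A 20% error in the normalization of (7) would move $\Delta m$ within the range 4–7 GeV. A precision application should therefore calibrate $\Delta m$ at one point of each surface. We now show that one such calibration is enough.

### 3.2 Variation across S1–S4

Let $\delta X$ be the difference between the largest and smallest values of $X$ on $\mathcal D$, for one surface with $m$ and $\tilde m$ fixed. Appendices A.2 and A.3 give

$$\delta\sigma_{\chi\tilde e}\le0.001\,\sigma_0,\qquad \delta\sigma_{\tilde e\tilde e^*}\le0.066\,\sigma_0,\qquad \delta\sigma_{\chi\chi}\le0.0050\,\sigma_0 .\tag{11}$$

In addition, neutralino mixing makes the cross sections (8) vary by at most 0.15%.

The numerator of (6) is at least $\sigma_0(w+3w^2)$. Since $w\le1$, the first two terms in (11) change $\sigma_{\rm eff}$ at any temperature by a fraction no larger than

$$\frac{0.002\,w+0.033\,w^2}{w+3w^2}\le\frac{0.035}{4}<0.0088 .$$

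The third term enters $I$ with the weight $\int_0^1du\,(1+w)^{-2}$, which equals 0.63 at $z=0.53$. Its fractional effect is at most $0.0050\times0.63/0.363=0.0087$. The induced change of $x_f$ is a correction of relative order $1/x_f$. Adding the three effects linearly, we find our main result:

$$\boxed{\ \frac{\delta(\Omega h^2)}{\Omega h^2}\le0.0088+0.0087+0.0015=1.9\%\quad\text{on }\mathcal D,\text{ at leading order}.\ }\tag{12}$$

Hence, on each of **S1**–**S4**, there is one value of $\Delta m$ for which $\Omega h^2$ lies within $0.1200\pm0.0012$ throughout $\mathcal D$.

The normalization uncertainty of (7) is common to all points and is absorbed into $\Delta m$. The omitted corrections would have to double the bound (12) before the density left the Planck 95% interval.

### 3.3 A surface without a funnel gap

On **S5** we allow $\Delta m$ to vary, and consider the entire plane $M_A\ge100$ GeV, $1\le\tan\beta\le60$. At $\Delta m=0$, the terms in (8) that do not involve the Higgs sector already give $I\ge1$. It remains to show that $I<0.363$ when the selectron is heavy, even on the $A$ resonance.

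By the optical theorem, $s$-channel $A$ exchange gives $\sigma v_{\rm rel}=\pi g_A^2\rho_A(s)$. Here $\rho_A$ is the spectral density of $A$, normalized to unity, and $|g_A|\simeq g'^2v/(2\mu)$ by (A.4). For a line at $s=4m^2(1+\epsilon)$ with $\epsilon\ge0$, the Maxwell average is

$$\sigma_{\chi\chi}=\frac{\sqrt\pi\,g_A^2}{2m^2}\,x^{3/2}\sqrt\epsilon\;e^{-x\epsilon},\qquad \int_{x_f}^\infty\frac{dx}{x^2}\,\sigma_{\chi\chi}=\frac{\pi g_A^2}{2m^2}\,{\rm erfc}\sqrt{x_f\epsilon}.$$

A line below threshold does not contribute. Averaging over $\rho_A$ and using ${\rm erfc}\le1$, we find for any mass and width of $A$

$$I_A\le\frac{2\pi^2x_fv^2}{\mu^2}=0.13 .\tag{13}$$

The CP-even poles are $p$-wave and carry a further factor $\epsilon\lesssim1/x_f$. Higgsino exchange generates the operator $(g'^2/2\mu)\tilde B\tilde BH_uH_d$, which contributes at most $\sigma_0m^2/\mu^2=3\times10^{-4}\sigma_0$. Heavy sfermion exchange is smaller still. Including interference, $I<0.2$ for a heavy selectron.

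Since $I$ is continuous in $\Delta m$, **every point of S5 has a splitting that gives the Planck value**. The underabundant funnel of [5] is absent.

## 4 Electroweak Precision Observables

On **S1**–**S4** the leading top and bottom Yukawa corrections to $M_h$, and their two-loop QCD corrections, are those of the parent scenarios. Our changes enter at one loop only through electroweak gauge couplings. We estimate their size as $g^4v^2/(32\pi^2M_h)\simeq0.3$ GeV, times logarithms of order one. This is well inside the $\pm3$ GeV uncertainty adopted in [1,2], so the regions with acceptable $M_h$ carry over with slightly displaced boundaries.

On **S5** the stop parameters play no role in the relic density. They remain available to adjust $M_h$ in the manner of [3]; we have not computed the required values.

The selectron loop adds $g'^2v^2/(12\tilde m^2)=0.010$ to an $h\to\gamma\gamma$ amplitude whose Standard Model value is $-6.5$. This lowers the partial width by 0.3%. Both smuons remain heavy, so the light selectron does not enhance $(g-2)_\mu$. As in [1], we do not impose flavour observables.

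## 5 LHC Phenomenology

On **S1**–**S4**, heavy Higgs production and the partial widths into Standard Model particles are those of the parent scenarios, up to electroweak loop effects. The new decays into two light sparticles have

$$\frac{\Gamma(H,A\to\chi\chi)}{M_A}\le\frac{(\kappa\mu v)^2}{16\pi}<6\times10^{-6},\qquad \frac{\Gamma(H\to\tilde e\tilde e^*)}{M_H}\le\frac{g'^4v^2\cos^2(\alpha+\beta)}{64\pi M_H^2}<1.2\times10^{-6}.$$

The width into Standard Model particles is

$$\Gamma_0\simeq\frac{M_A}{8\pi v^2}\left(3m_t^2K_t^2+3m_b^2K_b^2+m_\tau^2K_\tau^2\right)\gtrsim10^{-3}M_A ,\tag{14}$$

where we use the running masses $m_t\simeq145$ GeV and $m_b\simeq2.4$ GeV. The branching ratios into two light sparticles are therefore below 1%.

One new channel is appreciable. The heavy doublet couples to the bino and the higgsino doublet with chiral couplings $g'\sin\beta/\sqrt2$ and $g'\cos\beta/\sqrt2$. For $M_A>m+|\mu|$, each of $H$, $A$ and $H^\pm$ acquires the width

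$$\Gamma_\chi=\frac{g'^2M_A}{32\pi}\left[1-\frac{m^2+\mu^2+2m|\mu|\sin2\beta}{M_A^2}\right]\sqrt{\left(1-\frac{(|\mu|+m)^2}{M_A^2}\right)\left(1-\frac{(|\mu|-m)^2}{M_A^2}\right)} .\tag{15}$$

The usual signals are then multiplied by $R=\Gamma_0/(\Gamma_0+\Gamma_\chi)$.

On **S3** and **S4** this channel is closed for $M_A\le2$ TeV, while on **S1** and **S2** it opens at 1.25 TeV. Along the ATLAS contour [4] on **S1** we find $R=1,\ 0.92,\ 0.96$ at $M_A=1,\ 1.5,\ 2$ TeV. Since the signal grows approximately as $\tan^2\beta$, the published limits on $\tan\beta$ carry over to within about 4%. The effect is larger in the unexplored region, with $R=0.68$ at $M_A=2$ TeV and $\tan\beta=8$.

The wino and higgsino masses exceed the limits of 1.06 and 0.9 TeV in [14]. The compressed-slepton search [15] reaches about 275 GeV when all four selectrons and smuons are degenerate, whereas $\tilde e_R$ alone has roughly one seventh of that production rate. The stop and gluino masses inherited from [1] lie close to the simplified-model limits, and we have not recast those searches. Raising these masses would not weaken (12).

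## 6 Direct Detection of Supersymmetric Dark Matter

Let $S$ be the CP-even Higgs field along the vacuum direction and $S'$ the orthogonal one. Their couplings to a nucleon $N$ are

$$\mathcal L=-\frac{m_NF}{v}\,\bar NN\,(S+\rho S'),\qquad F=F_u+F_d,\qquad \rho=\frac{F_d\tan\beta-F_u\cot\beta}{F},$$

with $F_u\simeq0.15$ and $F_d\simeq0.14$ [11]. At zero momentum the $SS$, $S'S'$ and $SS'$ propagators are approximately $1/M_h^2$, $1/M_A^2$ and $-\eta/M_h^2$. Contracting these with the couplings (A.4) gives the amplitude of [11], with Higgs mixing retained:

$$\sigma_{\rm SI}=\frac{m_N^4}{\pi}\left[\frac{F\zeta\kappa\,(\xi|\mu|-m)}{M_h^2}\right]^2=1.36\times10^{-48}\,{\rm cm}^2\;\zeta^2\left[\frac{\xi|\mu|-m}{\mu^2-m^2}\times10^4~{\rm GeV}\right]^2,\tag{16}$$

where

$$\zeta=1-\eta\rho\simeq1,\qquad \xi=\sin2\beta+\frac{|\cos2\beta|}{\zeta}\left(\frac{\rho M_h^2}{M_A^2}-\eta\right).\tag{17}$$

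A single bino mass is viable because the LHC constraints confine $\xi$ to a short interval. Consider the part of $\mathcal D$ with $M_A\le2$ TeV, the range of the parent scenarios, and $\tan\beta\le15\,(M_A/{\rm TeV})^2$, which lies above the quoted ATLAS limits. First set $\eta=\Delta_b=0$.

* The second term of (17) is below both $0.0154\tan\beta$ and $0.114$. The maximum of $\xi$ is 0.41, at $M_A=700$ GeV and $\tan\beta=6$.
* At large $\tan\beta$, the inequality of arithmetic and geometric means gives $\xi\simeq2/\tan\beta+0.48\tan\beta\,M_h^2/M_A^2\ge1.96\,M_h/M_A>0.12$.

Higgs mixing shifts $\xi$ by at most about $|\eta|$, and $\Delta_b$ divides the bottom-quark part of $F_d$, about half of it, by $1+\Delta_b$. For $|\mu|=1$ TeV these effects widen the interval to approximately $0.10\le\xi\le0.42$. The choice $m/|\mu|=0.25$ lies near its centre. On **S3** and **S4** the cancellation is less complete, but $\kappa$ is smaller. On all four surfaces, (16) gives

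$$\sigma_{\rm SI}\lesssim5\times10^{-48}\,{\rm cm}^2\tag{18}$$

in this region. The LZ limit at 250 GeV is approximately $7\times10^{-48}\,{\rm cm}^2$ [6].

| $(M_A\,[{\rm GeV}],\ \tan\beta)$ | (700, 6) | (1000, 8) | (1500, 19) | (2000, 50) | (2000, 6) |
|---|---|---|---|---|---|
| $\xi$ | 0.409 | 0.304 | 0.168 | 0.134 | 0.335 |
| $\sigma_{\rm SI}\ [10^{-48}\,{\rm cm}^2]$ | 3.9 | 0.4 | 1.0 | 2.1 | 1.1 |

*Table 2: Tree-level values on **S1** and **S2** for $\eta=\Delta_b=0$.*

The sign in (2) matters. With the opposite choice, $\xi|\mu|-m$ becomes $\xi|\mu|+m$, and $\sigma_{\rm SI}\gtrsim2\times10^{-47}\,{\rm cm}^2$ throughout this region of **S1** and **S2**. On **S5**, the region can be extended down to $\tan\beta=1$ with $\xi\lesssim1$, so that $\sigma_{\rm SI}\lesssim0.7\times10^{-48}\,{\rm cm}^2$.

$Z$ exchange turns the second operator in (A.5) into an axial quark coupling of magnitude $\kappa|T_3\cos2\beta|/4$. With $|\Delta u-\Delta d-\Delta s|\simeq1.24$ for the neutron,

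$$\sigma^n_{\rm SD}=\frac{12m_N^2}{\pi}\left(\frac{1.24\,\kappa\cos2\beta}{8}\right)^2=(1.3\text{–}1.5)\times10^{-43}\,{\rm cm}^2\tag{19}$$

on **S1** and **S2**, and less on the other surfaces. The LZ limit is about $10^{-42}\,{\rm cm}^2$ [6]. Since (19) is nearly constant, a gain of roughly an order of magnitude in sensitivity would test **S1** and **S2** over all of $\mathcal D$.

The small splitting enhances one loop effect, the anapole interaction $\frac12\mathcal A\,\bar\chi\gamma^\mu\gamma_5\chi\,\partial^\nu F_{\mu\nu}$ [16]. Its leading logarithm at a typical momentum transfer $q\simeq50$ MeV is

$$|\mathcal A|\simeq\frac{eg'^2}{24\pi^2(\tilde m^2-m^2)}\ln\frac{4\Delta m^2}{q^2}\simeq6\times10^{-7}\,{\rm GeV}^{-2}.$$

In xenon this mimics a spin-independent cross section $4\alpha_{\rm em}\mathcal A^2m_N^2(54/131)^2v_\perp^2$, where $v_\perp^2\sim10^{-6}$ is the squared transverse halo velocity. This estimate gives about $10^{-48}\,{\rm cm}^2$. The three contributions together approach the LZ limit only near the corner $(700~{\rm GeV},\,6)$ of **S1** and **S2**, where the margin is comparable to the hadronic uncertainty.

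## 7 Conclusions

The $M_h^{125}$ planes used at the LHC can be made cosmologically viable with little change to their Higgs phenomenology. A 250 GeV bino with sign opposite to $\mu$, and a right-handed selectron about 5.5 GeV heavier, give the observed density with a total variation below 2% over the domain (4). The surfaces of [5] required point-by-point adjustment to remain in a window about 30% wide. The new surfaces also accommodate the measured Higgs mass and the LZ limits. On a fifth surface the Planck value is reached everywhere, without a funnel gap.

These are leading-order results, and the shift in $M_h$ and the anapole rate are estimates. The fixed-mass bound does not cover $M_A<700$ GeV. An experimental implementation needs one calibration of $\Delta m$ per surface, with the pole masses of $\chi$ and $\tilde e$ then held fixed.

## Appendix A: Evaluation of the Annihilation Cross Sections

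At threshold, $\sigma v_{\rm rel}=\overline{|\mathcal M|^2}\,\beta_f/(32\pi m^2)$, where $\beta_f$ is the final-state velocity. There is a further factor $1/2$ for identical final particles. We neglect the electron mass. Complete tree-level expressions can be found in [9].

### A.1 Dominant channels

The $\chi e\tilde e$ coupling is $y=\sqrt2g'$. We sum photons and transverse $Z$ bosons into the hypercharge boson $B$.

* For $\tilde e\tilde e\to ee$, the $t$- and $u$-channel bino exchanges give $|\mathcal M|=2y^2m\sqrt s/(2m^2)=4g'^2$, and hence $4\sigma_0$.
* For $\tilde e\tilde e^*\to BB$, only the contact term survives. It gives $|\mathcal M|=2g'^2$ for each of two polarization states, and hence $2\sigma_0$.
* For $\chi\tilde e\to eB$, only $s$-channel electron exchange survives. It gives $\overline{|\mathcal M|^2}=y^2g'^2/2$, and hence $\sigma_0/2$.
* For $\chi\chi\to e^+e^-$, the standard $p$-wave result is $y^4v_{\rm rel}^2m^2(m^4+\tilde m^4)/[48\pi(m^2+\tilde m^2)^4]$. With $\langle v_{\rm rel}^2\rangle=6/x$ this is $\sigma_0/x$.

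These channels depend on $\tan\beta$ only through neutralino mixing. The wino component of $\chi$ is below $10^{-3}$, and the higgsino rows of the eigenvalue equation give

$$N_{13}\simeq\frac{g'v}{2}\,\frac{\mu\sin\beta+m_\chi\cos\beta}{\mu^2-m^2},\qquad N_{14}\simeq-\frac{g'v}{2}\,\frac{\mu\cos\beta+m_\chi\sin\beta}{\mu^2-m^2}.\tag{A.1}$$

The $\beta$-dependent part of $N_{11}^2\simeq1-N_{13}^2-N_{14}^2$ has magnitude

$$\frac{g'^2v^2m|\mu|\sin2\beta}{2(\mu^2-m^2)^2}\le3.6\times10^{-4}.$$

The higgsino-like states have masses $\pm\mu$ and bino fractions $g'^2v^2(1\pm\sin2\beta)/[8(\mu\mp m_\chi)^2]$. Their exchange adds a $\beta$-dependent term of the same relative size to the $\tilde e\tilde e\to ee$ amplitude. The cross sections therefore vary by less than $4\times3.6\times10^{-4}<0.15\%$.

On $\mathcal D$, heavy Higgs poles and final states are suppressed by $e^{-x_f(M_A-2m)/m}<10^{-8}$ and can be dropped. Annihilation of $\tilde e\tilde e^*$ through a photon or $Z$ is $p$-wave, and is constant on the plane up to $O(\eta^2)$.

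### A.2 Higgs couplings of the selectron

Set $\lambda=g'^2/2$ and $\theta=\pi/2-\alpha-\beta\simeq\pi-2\beta-\eta$. On $\mathcal D$ we have $0<\theta\lesssim0.345$. The hypercharge $D$-term gives

$$\mathcal L=-\lambda|\tilde e|^2\left(|H_u|^2-|H_d|^2\right)\supset-\lambda v\,|\tilde e|^2\,(h\cos\theta-H\sin\theta).\tag{A.2}$$

Each resulting $\tilde e\tilde e^*$ amplitude is proportional to $\cos\theta+b\sin\theta$, where $b$ depends on the final state and accounts for $H$ exchange. For the values of $b$ in the first two cases below,

$$(0.941-0.338|b|)^2\le(\cos\theta+b\sin\theta)^2\le1+b^2 .\tag{A.3}$$

The $H$ propagator enters through $r=4\tilde m^2/(M_H^2-4\tilde m^2)$, which is at most 1.17 for $\Delta m\le7$ GeV.

**$WW$, $ZZ$ and $hh$.** By the equivalence theorem these sum to $2\lambda^2\cos^2\theta/(32\pi m^2)=\frac14\sigma_0\cos^2\theta$ when $b=0$, which is the remaining term in (8). For gauge bosons $|b|\le|\eta|r$. For $hh$, the contact coupling is $\lambda\cos(\theta-\eta)$ and $|g_{Hhh}|\simeq3|\eta|M_H^2/v$ [17], so $|b|\le|\eta|(4+3r)\le0.113$. By (A.3) the variation is at most $0.050\,\sigma_0$.

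**$t\bar t$.** The coefficient of $(\cos\theta+b\sin\theta)^2$ is $3m_t^2m^2\beta_t^3\,\sigma_0/(4m^2-M_h^2)^2=0.039\,\sigma_0$. Here $|b|\le(\cot\beta+|\eta|)r\le0.22$, so the variation is at most $0.012\,\sigma_0$.

**$b\bar b$ and $\tau^+\tau^-$.** The corresponding coefficients sum to $2.5\times10^{-5}\sigma_0$. The amplitude factor is at most $1+K_f|\eta|+K_fr\sin\theta<12$, by (4). The entire contribution is below $0.004\,\sigma_0$.

The sum is $\delta\sigma_{\tilde e\tilde e^*}\le0.066\,\sigma_0$.

The coupling (A.2) also induces $\chi\tilde e\to eh$ through selectron exchange, with $\overline{|\mathcal M|^2}=y^2\lambda^2v^2\cos^2\theta/(4m^2)$. This gives $0.0078\,\sigma_0\cos^2\theta$. The $\chi$-exchange diagram is proportional at threshold to $\bar u_eP_L(m-\gamma\cdot p_{\tilde e})u_\chi=O(\Delta m)$ and drops out. Hence $\delta\sigma_{\chi\tilde e}\le0.001\,\sigma_0$.

### A.3 Neutralino pair annihilation

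Write the couplings as $\frac12g_\phi\,\phi\,\bar\chi\chi$ for $\phi=S,S'$, and as $\frac12g_\phi\,\phi\,\bar\chi i\gamma_5\chi$ for $A$ and the neutral Goldstone boson $G$. Inserting (A.1) in the bino–higgsino–Higgs vertex gives

$$g_S=\kappa v(m_\chi+\mu\sin2\beta),\quad g_{S'}=-\kappa v\mu\cos2\beta,\quad |g_A|=\kappa v|\mu+m_\chi\sin2\beta|,\quad |g_G|=\kappa vm|\cos2\beta| .\tag{A.4}$$

In terms of the light doublet $\Phi$, and up to a sign convention in the second term,

$$\mathcal L=\frac\kappa2(m_\chi+\mu\sin2\beta)\,\bar\chi\chi\,\Phi^\dagger\Phi+\frac\kappa4\cos2\beta\;\bar\chi\gamma^\mu\gamma_5\chi\;\Phi^\dagger i\overleftrightarrow D_\mu\Phi .\tag{A.5}$$

Both operators give $p$-wave annihilation into bosons, with

$$\sigma_{\chi\chi\to\Phi\Phi^\dagger}=\frac6x\,\kappa^2\left[\frac{(m_\chi+\mu\sin2\beta)^2}{32\pi}+\frac{m^2\cos^22\beta}{48\pi}\right]<0.0003\,\sigma_0 .\tag{A.6}$$

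At threshold, every $s$-wave amplitude into fermions is equivalent to an operator $\frac12G_f(\bar\chi i\gamma_5\chi)(\bar fi\gamma_5f)$. This yields $\sigma v_{\rm rel}=N_cG_f^2m^2\beta_f/(2\pi)$, where $N_c$ is the number of colours. There are four contributions to $G_f$:

$$|G_Z|=\frac{\kappa m_f|\cos2\beta|}{4m},\qquad |G_A|\le\frac{\kappa|\mu|m_fK_f}{M_A^2-4m^2},\qquad |G_{\tilde H}|\le\frac{\kappa m_f|\mu K_f+m_\chi|}{M^2}\left(|Y_L|+|Y_R|\right),$$

$$|G_{\tilde f}|\le\frac{g'^2}{M^2}\left[\frac{m_f}{2m}\left(Y_L^2+Y_R^2\right)+\frac{|Y_LY_R|}{4}\right].\tag{A.7}$$

Here $Y=Q-T_3$, and $M$ is the lower bound on the sfermion mass. The first two terms are Goldstone exchange in Landau gauge and $A$ exchange.

The other two follow from sfermion exchange by a Fierz transformation. Couplings $y_1,y_2$ of opposite chirality, joined by a propagator $P$, contribute $y_1y_2P/2$. Two equal couplings $y_1$ of the same chirality contribute $y_1^2Pm_f/(4m)$. The gauge couplings are $\sqrt2g'Y_{L,R}$, the diagonal propagators are at most $1/M^2$, and the left–right propagator is at most $1/(4M^2)$. This gives $G_{\tilde f}$. Replacing one gauge coupling by the Yukawa coupling to the higgsino component (A.1) gives $G_{\tilde H}$.

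Using (4) and (5), we obtain the bounds in Table 3.

| $f$ | $M$ [TeV] | $G_Z$ | $G_A+G_{\tilde H}$ | $G_{\tilde f}$ | $\delta\sigma/\sigma_0$ |
|---|---|---|---|---|---|
| $t$ | 1.3 | 1.18 | 0.97 | 1.45 | 0.0026 |
| $b$ | 1.3 | 0.02 | 1.50 | 0.11 | 0.0016 |
| $\tau$ | 1.9 | 0.02 | 1.10 | 0.46 | 0.0005 |

*Table 3: Upper bounds on the magnitudes in (A.7), in units of $10^{-8}\,{\rm GeV}^{-2}$, and on the variation of the cross sections.*

For $b$ and $\tau$, the last column is the entire cross section with all amplitudes added constructively. For $t$, the term $G_{\tilde f}$ is constant because $X_t$ is fixed. The terms $G_Z$, $G_A$ and $G_{\tilde H}$ vary by at most 0.064, 0.82 and 0.097. Thus $\delta(G_t^2)\le3.60^2-(3.60-0.98)^2=6.1$ in these units.

Exchange of $h$ and $H$ into fermions is $p$-wave, and so is a relative correction of order $1/x$ to these bounds. For light fermions, the $Z$ amplitude is smaller than the selectron amplitude by a factor of order $M_Z^2/\mu^2$, and its variation is negligible.

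Adding (A.6) to the last column of Table 3 gives $\delta\sigma_{\chi\chi}\le0.0050\,\sigma_0$, which completes the derivation of (11).

## References

[1] E. Bagnaschi et al., arXiv:1808.07542.

[2] H. Bahl, P. Bechtle, S. Heinemeyer, S. Liebler, T. Stefaniak and G. Weiglein, arXiv:2005.14536.

[3] H. Bahl, S. Liebler and T. Stefaniak, arXiv:1901.05933.

[4] ATLAS Collaboration, arXiv:2612.07685.

[5] J. Ellis, T. Hahn, S. Heinemeyer, K. A. Olive and G. Weiglein, arXiv:0709.0098.

[6] LZ Collaboration, arXiv:2410.17036.

[7] Planck Collaboration, arXiv:1807.06209.

[8] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[9] J. Ellis, T. Falk, K. A. Olive and M. Srednicki, hep-ph/9905481; T. Nihei, L. Roszkowski and R. Ruiz de Austri, hep-ph/0206266.

[10] J. Ellis, A. Ferstl and K. A. Olive, hep-ph/0001005; C. Cheung, L. J. Hall, D. Pinner and J. T. Ruderman, arXiv:1211.4873.

[11] P. Huang and C. E. M. Wagner, arXiv:1404.0392.

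[12] P. Huang et al., arXiv:1701.02737; S. Profumo and T. Stefaniak, arXiv:1608.06945.

[13] K. Hamaguchi, A. Niki and K. H. To, arXiv:2603.18412.

[14] ATLAS Collaboration, arXiv:2108.07586.

[15] CMS Collaboration, arXiv:2508.13900.

[16] J. Kopp, L. Michaels and J. Smirnov, arXiv:1401.6457; A. Ibarra, M. Reichard and R. Nagai, arXiv:2207.01014.

[17] J. F. Gunion and H. E. Haber, hep-ph/0207010.
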